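\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\AA{{\mathbb A}}
\def\DD{{\mathbb D}}
\def\HH{{\mathbb H}}
\def\Sp{{\mathbb S}}
\def\Gm{{\mathbb G}_m}
\def\O{{\mathcal O}}
\def\D{{\mathcal D}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\J{{\mathcal J}}
\def\P{{\mathcal P}}
\def\R{{\mathcal R}}
\def\U{{\mathcal U}}
\def\F{{\mathfrak F}}
\def\bC{{\mathbf C}}
\def\dd{{\mathsf d}}
\def\wt{\widetilde}
\def\ove{\overline}
\def\dsing#1{{\mathbf D}_{Sg}(#1)}
\def\dsbar#1{\ove{\mathbf D}_{Sg}(#1)}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
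\def\Der{\operatorname{Der}}
\def\Pol{\operatorname{Pol}}
\def\MF{\operatorname{MF}}
\def\DR{\operatorname{DR}^{\ge2}}
\def\Spec{\operatorname{Spec}}

\title{Categories of singularities and contact transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The purpose of this paper is to find how far Kn\"orrer periodicity extends for complex hypersurfaces with an arbitrary singular locus. We give a geometric condition which is necessary and sufficient for two hypersurfaces to have the same sheaf of categories of singularities, up to a twist of order two.

Orlov \cite{Or1} attached to a variety $X_0$ the quotient $\dsing{X_0}$ of its bounded derived category of coherent sheaves by the perfect complexes. For the zero fibre of a function $W$ on a smooth affine variety $X$ he identified this quotient with the category of matrix factorizations of $W$ (\cite{Or1}, Th.~3.9). He also proved a global form of Kn\"orrer's theorem \cite{Kn}: the category does not change when $(X,W)$ is replaced by $(X\times\AA^2,W+xy)$ (\cite{Or1}, Th.~2.1).

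Both results have been extended. The first holds for sections of line bundles on non-affine varieties \cite{Or4,PV}. The second holds for potentials which are linear along the fibres of a vector bundle \cite{Or2,Is,Sh,Hi} and, with a twist by a Clifford algebra, for quadratic bundles \cite{Pr}. Moreover, the idempotent completion $\dsbar{X_0}$ depends only on the formal neighbourhood of the singular locus \cite{Or3}. In each case the two varieties are joined by a map or a correspondence, which supplies the functor.

All these operations preserve one geometric object: the shifted cotangent bundle $T^*[-1]X_0$ with its zero section removed. It is a derived scheme with a free action of $\Gm$ and a $(-1)$-shifted symplectic form \cite{PTVV} of weight one. In other words, it is a shifted contact structure on the singular locus. Its points are the singular codirections of \cite{AG}. We call an isomorphism of two such objects a contact transformation.

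We prove that every contact transformation, between hypersurfaces whose dimensions have the same parity, gives an equivalence of the categories $\ove{\mathbf D}_{Sg}$ after a twist by an explicit quadratic bundle. The twist disappears if this bundle has a spin structure. No map or correspondence between the ambient varieties is needed. We also prove the converse: the dg category of singularities, regarded as a sheaf on the singular locus, determines the derived contact structure. Together these statements form Theorem \ref{main}. The theorem applies to complete intersections of any codimension (Corollary \ref{ci}). If the normal bundles of the hypersurfaces are ample on the singular loci, the converse holds for the dg categories themselves, with no mention of sheaves (Corollary \ref{ample}).

The closest earlier results are the following. Teleman \cite{Te} described the 2-periodic category of a Morse--Bott function as a deformation of the derived category of its critical locus. The deformation can be nontrivial, as Pomerleano and Preygel had observed, so the classical critical locus is not enough. Hennion, Holstein and Robalo \cite{HHR} glued the 2-periodic categories over an oriented $(-1)$-shifted symplectic scheme, but only after identifying $\AA^1$-isotopic functors. In the converse direction, Hua and Keller \cite{HK} and Kalck \cite{Ka} showed that the dg category determines an isolated hypersurface singularity up to Kn\"orrer periodicity. This is the case of our theorem in which the singular locus is a point.

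For the direct statement we turn a contact transformation into a gauge transformation of a bundle of formal discs, using Moser's argument. We then quantize it by Kontsevich's formality theorem \cite{Ko}, in the manner of Fedosov and Dolgushev \cite{Do}. The idea of applying formality to this kind of question appears in \cite{Te}. For the converse we compute Hochschild cochains as a homotopy Gerstenhaber algebra. This recovers the contact structure with its two gradings merged into one, and we show that they can be separated again.

Unlike \cite{Or1}, we work over $\CC$ and with idempotent completions. The completion cannot be avoided (Remark \ref{sharp}). Orlov's theorems are used locally in the proof. We do not claim that our equivalences are canonical.

\section{Singularities and contact structures}

\subsection{Categories of singularities as sheaves}
A {\sf Landau--Ginzburg model} $(X,L,W)$ consists of a smooth quasi-projective complex variety $X$, a line bundle $L$ and a nonzero section $W$ of $L$. Let $X_0$ be the zero scheme of $W$, and let $Z$ be its singular locus with the reduced structure. Put
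$$
\wt X=\Spec_X\bigoplus_{j\in\ZZ}L^{j},
$$
and give $L^j$ the {\sf weight} $j$. A tilde will always denote pullback to this cone. The section $W$ is a function $f$ of weight one on $\wt X$, with critical set $\wt Z$.

Everything on the cones is graded by weight. All choices are made homogeneously, which is possible because $\Gm$ is reductive. Completions are taken in each weight separately. We identify weight-graded bundles on $\wt Z$ with bundles on $Z$, and write $V^*=V^\vee\otimes L$.

An affine scheme $U$ \'etale over $Z$ extends uniquely to a formal scheme \'etale over the completion of $X$ along $Z$. Let $R(U)$ be the ring of functions on the cone over it, with weight $j$ placed in cohomological degree $2j$. Let $\MF(U)$ be the dg category of finitely generated graded projective $R(U)$-modules with an operator of degree one whose square is $f$. Denote by $\D_X(U)$ its idempotent complete pretriangulated envelope.

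It is known that $\D_X$ is a sheaf of dg categories in the \'etale topology of $Z$. For open $X'\subset X$ the homotopy category of $\D_X(Z\cap X')$ is $\dsbar{X_0\cap X'}$. See \cite{Or1}, Th.~3.9 and \cite{Or3}, Th.~2.10, and for descent \cite{Pr}, \S A.3 and \cite{PS}. All dg categories here are $\ZZ$-graded and $\CC$-linear; no 2-periodic structure is fixed.

\subsection{Quadratic bundles and twists}
A {\sf quadratic bundle} is a vector bundle $Q$ with a nondegenerate symmetric $L$-valued form. We put $q(v)=\frac12\langle v,v\rangle$. An example is the hyperbolic bundle $H(V)=V\oplus V^*$.

Let $Q$ have rank $2r$. A {\sf spin structure} on $Q$ over $U$ consists of a cohomologically graded bundle $\Sp$ of rank $2^r$ on $\wt U$, a linear map $c:Q\to\End^1(\Sp)$ with $c(v)^2=q(v)$, and a perfect pairing $\Sp\otimes\Sp\to\O[-r]$ for which all $c(v)$ are self-adjoint. If $\det V$ is trivial, then $\bigoplus\Lambda^jV[-j]$ is a spin structure on $H(V)$. Hence spin structures exist \'etale locally.

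For two spin structures, the maps $\Sp\to\Sp'$ which supercommute with $c$ form a graded line bundle $\ell(\Sp,\Sp')$, and the pairings trivialize its square. A line bundle with trivialized square extends uniquely over nilpotent thickenings and has a canonical flat connection. Locally it is determined by its parity, and its automorphisms are $\pm1$. So the obstructions to a global spin structure lie in $H^1(Z,\ZZ/2)$ and $H^2(Z,\ZZ/2)$.

Let $\MF^Q(U)$ be the dg category of pairs $(\E,\Sp)$, where $\E\in\MF(U)$ and $\Sp$ is a spin structure over $U$, with
$$
\Hom((\E,\Sp),(\E',\Sp'))=\Hom(\E,\E'\otimes\ell(\Sp,\Sp')).
$$
Passing to envelopes and sheafifying, we obtain the {\sf twist} $\D_X^Q$. It is \'etale locally equivalent to $\D_X$. A global spin structure gives a global equivalence.

\subsection{Contact transformations}
Let $K_X$ be the algebra of polyvector fields on $\wt X$, with differential $\delta$ given by contraction with $df$. A $k$-vector field has {\sf degree} $-k$, and its weight is its natural weight plus $k$. Thus $\delta$ has degree one and weight zero. The {\sf total degree} is the degree plus twice the weight.

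This algebra defines the derived critical locus $\bC_X$ of $f$, which is the complement of the zero section in $T^*[-1]X_0$. It carries the form $\omega_X=\sum\dd\xi_i\,\dd x_i$ of weight one, where $x_i$ are coordinates on $\wt X$ and $\xi_i=\partial/\partial x_i$. For a commutative dg algebra $K$ we put $\DR(K)=\prod_{k\ge2}\Omega^k_K$, with differential $\delta+\dd$.

We describe $K_X$ by a finite cover of $Z$ by small affine open sets $X_i\subset X$. Its sections over their intersections form a {\sf diagram} indexed by the nonempty sets $I$ of indices. We write $\HH$ for the \v Cech hypercohomology of a diagram. A diagram of algebras is {\sf semi-free} if it is obtained by successively adjoining free generators, each over some $I$ and all larger sets.

Let $(Y,L',W')$ be a second model, with function $g$ and singular locus $Z'$.

\begin{definition}
A {\sf contact transformation} is a $\Gm$-equivariant equivalence of derived schemes $\varphi:\bC_X\to\bC_Y$ which preserves the class of the closed 2-form.
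\end{definition}

Explicitly, $\varphi$ identifies $\wt Z$ with $\wt Z'$. Over a common cover it is given by bigraded quasi-isomorphisms
$$
K_Y\stackrel{r}{\longleftarrow}\R\stackrel{r'}{\longrightarrow}K_X,
$$
where $\R$ is a semi-free diagram in degrees $\le0$. The condition is that some class in $\HH(\DR(\R))$ maps to both $[\omega_Y]$ and $[\omega_X]$. If $r'$ is only required to preserve the total degree, we speak of a {\sf weak} contact transformation. In either case the identification of $\wt Z$ with $\wt Z'$ is the one induced on cohomology modulo nilpotents.

By Jouanolou's trick there is an affine variety $J$ which is a torsor under a vector bundle over $X\times Y$. Let $\wt J$ be its pullback to $\wt X\times\wt Y$, and let $N\subset\wt J$ be the preimage of the diagonally embedded $\wt Z$. Then $N$ is affine, and the fibres $N_z$ of $N\to\wt Z$ are affine spaces.

Let $V,V'$ be the pullbacks to $N$ of the tangent bundles of $\wt X,\wt Y$, and let $h,h'$ be the Hessians of $f,g$. Since $N$ is affine, the derivative of $\varphi$ is represented by a quasi-isomorphism of complexes
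$$
(a,b):\ (V\stackrel{h}{\to}V^*)\longrightarrow(V'\stackrel{h'}{\to}V'^*).
$$
It preserves the forms up to homotopy. This means that there is a symmetric $\beta:V^*\to V$ with
\begin{equation}\label{lin}
bh=h'a,\qquad b^*a=1+\beta h.
\end{equation}
The next lemma is a version of the classical gluing of two forms along their boundary (compare \cite{Ra}).

\begin{lemma}\label{forms}
The bundle $Q=V'\oplus V^*$ with the form
$\left(\begin{smallmatrix}h'&b\\ b^*&\beta\end{smallmatrix}\right)$
is a quadratic bundle. Its isometry class depends only on the homotopy class of $(a,b)$. There is an isometry
$$
\theta:(V,h)\perp Q\longrightarrow(V',h')\perp H(V)
$$
such that the component $V\to V'$ of $\theta$ is $a$, and the component $V'\to V$ of $\theta^{-1}$ is $b^*$.
\end{lemma}

\begin{proof}
Put $\iota v=(av,-hv)\in Q$. By (\ref{lin}) we have $\langle\iota v,(v',l)\rangle=l(v)$. The cone of $(a,b)$ is exact, so at each point the orthogonal of $V'$ is $\iota V$. These two facts give nondegeneracy.

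A homotopy $s:V^*\to V'$ replaces $(a,b,\beta)$ by
$$
(a+sh,\ b+h's,\ \beta+b^*s+s^*b+s^*h's).
$$
This transforms the form by $(v',l)\mapsto(v'+sl,l)$. For fixed $(a,b)$, two choices of $\beta$ differ by some $\gamma$ with $\gamma h=0$. The operator $n(v',l)=\iota\gamma l$ is then self-adjoint with $n^2=0$, and $1+n/2$ is an isometry between the two forms.

The image of $j:V\to V\perp Q$, $jv=(v,\iota v)$, is isotropic and is dual to $V^*\subset Q$. Hence $jV\oplus V^*\cong H(V)$. Its orthogonal complement consists of the vectors $j(b^*v')-(0,v',0)$ and is isometric to $(V',h')$. The projection to it is $(v,v',l)\mapsto av-v'$. This gives $\theta$.
\end{proof}

Put $Q_\varphi=Q\perp H(V^\vee)$. Its rank has the parity of $\dim X+\dim Y$. We shall see in Proposition \ref{gauge} that it descends to a quadratic bundle on $Z$, which we denote in the same way. The existence of a spin structure can be tested on $N$, because $N/\Gm\to Z$ is an isomorphism on cohomology.

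\begin{theorem}\label{main}
Let $(X,L,W)$ and $(Y,L',W')$ be Landau--Ginzburg models with $\dim X\equiv\dim Y\pmod2$. The following conditions are equivalent.
\begin{itemize}
\item[1)] There is a contact transformation $\varphi:\bC_X\to\bC_Y$.
\item[2)] There are a homeomorphism $Z\cong Z'$, a quadratic bundle $Q$ of even rank on $Z$, and an equivalence $\D_X^Q\simeq\D_Y$ of sheaves of dg categories in the Zariski topology.
\end{itemize}
Given $\varphi$, one can take $Q=Q_\varphi$. In particular, if $Q_\varphi$ has a spin structure, for instance if $H^1(Z,\ZZ/2)=H^2(Z,\ZZ/2)=0$, then
$$
\dsbar{X_0}\simeq\dsbar{Y_0}.
$$
The implication $2)\Rightarrow1)$ holds without the assumption on dimensions.
\end{theorem}

\section{Formal models}

\subsection{Bundles of formal discs}
Let $M$ be the completion of $\wt J$ along $N$, and let $(\Omega,d)$ be its de Rham complex. For a vector bundle $E$ on $M$ put
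$$
A_E=\Omega\,\widehat\otimes\,\widehat{\operatorname{Sym}}(E^\vee)\otimes\Lambda E .
$$
This is the algebra of forms on $M$ with values in formal polyvector fields on the fibres of $E$. Locally it is generated over $\Omega$ by fibre coordinates $x_i$ of degree $0$ and by $\xi_i$ of degree $-1$. It carries the fibrewise Schouten bracket and the form $\omega=\sum\dd\xi_i\,\dd x_i$. Forms on $A_E$ are always continuous and relative to $\Omega$.

Give $x_i,\xi_i,\dd x_i,\dd\xi_i$ the {\sf order} one, and give the kernel of $\Omega\to\O(N)$ the order two. This defines a complete multiplicative filtration $\F^n$.

A {\sf formal model} is a bundle $E$ with, in each local frame, an element $S\in A_E$ of degree zero and weight one such that
$$
dS+\tfrac12\{S,S\}=0.
$$
Thus $S=\sum S_k$, where $S_k$ is a $k$-form with values in $k$-vector fields. Under a change of frame $S_1$ transforms as a connection and the other $S_k$ as tensors. We require that over $N$ the function $S_0$ vanish to second order at the origin. The differential $\delta=d+\{S,-\}$ is globally defined and preserves $\F^n$.

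A {\sf homotopy} of dg maps to $A_E$ is a dg map to $\varprojlim(A_E/\F^n)[\tau,d\tau]$. Homotopic maps agree on the cohomology of $\DR$, by integration over $\tau$.

The inclusion of the $\dd$-closed 2-forms in $\DR(A_E)$ is a quasi-isomorphism. Indeed, modulo $\F^n$ only finitely many $\Omega^k$ survive, and contraction with the Euler field proves the Poincar\'e lemma for $\dd$. So two cohomologous $\dd$-closed 2-forms differ by $\delta\sigma$ with $\dd\sigma=0$.

We need two examples.

{\sc The model of $X$.} Denote again by $V$ the pullback of the tangent bundle of $\wt X$ to $M$. Since $M$ is affine, the completion of $M\times\wt X$ along the graph can be identified with the formal neighbourhood of the zero section of $V$. We obtain a formal model
$$
A_X=\Omega\,\widehat\otimes_\CC\,K_X,\qquad S=f+S_1,
$$
in which $d+S_1$ is the de Rham differential along $M$.

Call an affine $U$, \'etale over $Z$, {\sf small} if it lies over a product of affine open sets in $X$ and $Y$ which have \'etale coordinates and over which $L,L',J$ are trivial. Put $R=R(U)$. Over such $U$ the functions on the completion of $M\times\wt X$ form the ring
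\begin{equation}\label{coord}
R'=R\langle t\rangle[[w]],\qquad\text{and}\qquad\Omega\otimes_{\O_M}R'=R'[dt,dw].
\end{equation}
Here $t$ are coordinates on the fibres of $J$, and $R\langle t\rangle$ is the completion of $R[t]$ along $\wt U$. To define $w$, extend $\wt U\to\wt X\times\wt Y$ to $\operatorname{Spf}R$ and take the differences of coordinates between this map and $M\to\wt X\times\wt Y$, normalized to weight zero.

The complex $R'[dt,dw]$ is a resolution of $R$. Completion along $\wt Z$ does not change coherent cohomology supported on $\wt Z$. Therefore
\begin{equation}\label{res}
K_X\to A_X\quad\text{and}\quad\DR(K_X)\to\DR(A_X)
\end{equation}
are quasi-isomorphisms of diagrams.

{\sc The model of a quadratic bundle.} Let $Q$ be a quadratic bundle on $M$ with a metric connection $d+\Gamma$. Its curvature, viewed as a linear vector field, equals $-\{q,\rho\}$ for a unique $\rho\in\Omega^2\otimes\Lambda^2Q$. By the Bianchi identity $S=q+\Gamma+\rho$ is a formal model.

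Here $\delta$ is linear in the generators. They span a contractible dg $\Omega$-module, because $q$ is nondegenerate. Hence the identity of $A_Q$ is homotopic to the augmentation $A_Q\to\Omega$. We write $A_{X,Q}=A_X\widehat\otimes_\Omega A_Q$. It follows that the inclusion $A_X\to A_{X,Q}$ and the projection $A_{X,Q}\to A_X$ are inverse homotopy equivalences which preserve the class of $\omega$.

\subsection{Contact transformations as isomorphisms of formal models}
In this subsection we prove the following statement.

\begin{proposition}\label{gauge}
Let $\varphi$ be a weak contact transformation. There are quadratic bundles with metric connections $Q_1$ and $Q_2=H(V\oplus V^\vee)$ on $M$, an identification $V\oplus Q_1=V'\oplus Q_2$ preserving the Hessians over $N$, and an isomorphism of dg $\Omega$-algebras
$$
\Phi:A_{Y,Q_2}\longrightarrow A_{X,Q_1}
$$
such that $\Phi$ preserves $\omega$ and the total degree, and $\Phi-1$ raises the order.

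If $\varphi$ is a contact transformation, then $\Phi$ can be chosen bigraded, with $Q_1|_N=Q_\varphi$. Moreover, the bundles $Q_i|_N$, with their connections along the fibres $N_z$, are then pulled back from $\wt Z$.
\end{proposition}

\begin{lemma}\label{strict}
There is a filtered map of dg $\Omega$-algebras $\Psi:A_Y\to A_X$, preserving the total degree, such that the maps $\Psi r$ and $r'$ from $\R$ to $A_X$ are homotopic. It can be chosen bigraded if $r'$ is.
\end{lemma}

\begin{proof}
If $r'$ is bigraded, let $B$ be the diagram $A_X$. Otherwise let $u$ be a variable of degree $2$ and weight $-1$. Maps to $A_X$ preserving the total degree are the same as bigraded maps to $A_X[u^{\pm1}]$. Since $\R$ lies in degrees $\le0$, such a map from $\R$ lands in the preimage of $\O_N[u^{-1}]$. In this case let $B$ be that preimage.

In both cases $B$ is obtained from $\O_N$ by square zero extensions and passages to the limit: one uses the powers of $u^{-1}$ and then the $\F^n$. The kernels $\J$ of these extensions are complexes of coherent sheaves on $N$. We construct a map of diagrams $\Psi:K_Y\to B$ and a homotopy step by step. With values in $\O_N$ we take the given map and the constant homotopy.

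Consider one extension. The graded algebra $K_Y$ is smooth, so $\Psi$ lifts locally as a map of graded algebras. The lifts form a torsor under a quasi-coherent sheaf on the affine scheme $N$, so there is a global lift. Since $\R$ is free, the homotopy also lifts as a map of graded algebras, with the required values at $\tau=0,1$.

The failure of these lifts to commute with the differentials is a cocycle in the complex of pairs
$$
e\in\Der(K_Y,\J),\quad e'\in\Der(\R,\J[\tau,d\tau]),\qquad e'|_{0}=er,\quad e'|_{1}=0 .
$$
This complex is the homotopy fibre of $r^*:\Der(K_Y,\J)\to\Der(\R,\J)$. The target of $r^*$ computes $\HH(\Hom_{K_Y}(\Omega^1_{K_Y},\J))$, because $\R$ is a semi-free resolution. The source computes the same thing, because $N$ is affine. So the fibre is acyclic, and the lifts can be corrected to dg maps.

In the limit we get $K_Y\to A_X$. Its $\Omega$-linear extension is compatible with the maps to $\O_N$. Hence it extends to the completion $A_Y$ and preserves the filtration.
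\end{proof}

\begin{proof}[Proof of Proposition \ref{gauge}]
{\sc The linear part.} By Lemma \ref{strict}, and because $N$ is affine, we have $\Psi(\omega_Y)-\omega_X=\delta\sigma$ for a $\dd$-closed 2-form $\sigma$. The linear part $(a,b)$ of $\Psi$ over $N$ is a quasi-isomorphism. Let $-\frac12\beta(\dd\xi,\dd\xi)$ be the $\dd\xi\,\dd\xi$-term of $\sigma$ at the origin over $N$. Then (\ref{lin}) holds. Define $Q$ by Lemma \ref{forms}.

Suppose that $\Psi$ is bigraded. Restrict to $N$ and to forms along the fibres of $N\to\wt Z$. Let $\nabla$ be the tautological connection on bundles pulled back from $\wt Z$. To first order in the generators $y,\eta$ of $A_Y$ and $x,\xi$ of $A_X$ we have
$$
\delta\xi=hx,\quad\delta\eta=h'y,\qquad\Psi(y)=ax+s\xi,\quad\Psi(\eta)=b\xi,
$$
where $s$ is a 1-form with values in $\Hom(V^*,V')$. The equations $\delta\Psi=\Psi\delta$ and $\Psi(\omega_Y)-\omega_X=\delta\sigma$ give
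$$
\nabla s=0,\qquad\nabla b=h's,\qquad\nabla\beta=b^*s+s^*b .
$$
So the connection $(v',l)\mapsto(\nabla v'+sl,\nabla l)$ on $Q$ is flat and metric. It is an extension of tautological connections on an affine space bundle. Hence $Q$ is the pullback of its bundle of horizontal sections on $\wt Z$.

In either case lift $Q\perp H(V^\vee)$ to a quadratic bundle $Q_1$ on $M$. Choose metric connections on $Q_1$ and $Q_2$, extending in the bigraded case the connections along the fibres just described. All this is possible since $M$ is affine. Identify $V\oplus Q_1$ with $V'\oplus Q_2$ by a lift of $\theta\perp1$. Write $A'=A_{Y,Q_2}$ and $A=A_{X,Q_1}$, with differentials $\delta'$ and $\delta$.

{\sc An isomorphism of dg algebras.} Let $\Psi_0$ be the composition $A'\to A_Y\to A_X\to A$. The complexes $Q_i\to Q_i^*$ are contractible. By Lemma \ref{forms}, the linear part of $\Psi_0$ over $N$ is therefore chain homotopic to the identity. Lift a chain homotopy to a linear map $\kappa$ of degree $-1$ on the generators.

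Define algebra maps $\Psi_\tau$ by solving on the generators the equation
$$
\partial_\tau\Psi_\tau=\delta\kappa_\tau+\kappa_\tau\delta',
$$
where $\kappa_\tau$ is the $\Omega$-linear $\Psi_\tau$-derivation extending $\kappa$. The right side modulo $\F^{n+1}$ depends only on $\Psi_\tau$ modulo $\F^n$, so there is a unique solution.

The map $\Psi_\tau+d\tau\,\kappa_\tau$ is a homotopy. Indeed, its failure to commute with the differentials vanishes at $\tau=0$ and satisfies a homogeneous linear differential equation on the generators. By the choice of $\kappa$, the map $\Psi_1-1$ raises the order. Also $\Psi_1(\omega)-\omega=\delta\sigma_1$ for some $\dd$-closed $\sigma_1$, and $\delta\sigma_1\in\F^3$.

{\sc Moser's argument.} Let $\alpha$ be the primitive of $\sigma_1$ given by the Euler homotopy. On 1-forms and 2-forms of order two with coefficients in $\O_N$, the differential $\delta$ acts modulo $\F^3$ through the Hessian alone. This action commutes, up to sign, with the Euler homotopy. Hence $\delta\alpha\in\F^3$.

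The forms $\omega_\tau=\omega+\tau\delta\sigma_1$ are nondegenerate. Define a fibrewise vector field $\nu_\tau$ by $\iota_{\nu_\tau}\omega_\tau=\delta\alpha$. It raises the order. It commutes with $\delta$, because $\omega_\tau$ and $\delta\alpha$ are $\delta$-closed. Finally $L_{\nu_\tau}\omega_\tau=\dd\delta\alpha=-\delta\sigma_1$. So its flow $\Theta_\tau$ converges, commutes with $\delta$ and takes $\omega_\tau$ to $\omega$. Put $\Phi=\Theta_1\Psi_1$. Each step is bigraded if $\Psi$ is.
\end{proof}

\subsection{Separation of the two gradings}

\begin{proposition}\label{weak}
If there is a weak contact transformation from $\bC_X$ to $\bC_Y$, then there is a contact transformation.
\end{proposition}

\begin{proof}
Take $\Phi$ from Proposition \ref{gauge}. Write $\log\Phi=\sum\vartheta_j$, where $\vartheta_j$ has degree $j$. The sum is finite, since only finitely many degrees occur in a formal model. Suppose that every $\vartheta_j$ with $j\ne0$ raises the order by at least $n$. This is true for $n=1$.

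Let $\epsilon$ be the derivation which multiplies an element by its degree. It satisfies $[\epsilon,\delta]=\delta$, $[\epsilon,\delta']=\delta'$ and $L_\epsilon\omega=-\omega$. Consequently
$$
\chi=\Phi^{-1}\epsilon\,\Phi-\epsilon
$$
is an $\Omega$-linear derivation which commutes with $\delta'$ and annihilates $\omega$. As $\delta'$ and $\omega$ are homogeneous, each component $\chi_j$ of $\chi$ has the same properties.

Modulo derivations which raise the order by $n+1$ we have $\chi_j\equiv j\vartheta_j$. Replace $\Phi$ by
$$
\Phi\circ\exp\Bigl(-\sum_{j\ne0}\chi_j/j\Bigr).
$$
It is still a dg isomorphism preserving $\omega$, and it satisfies our supposition with $n+1$ in place of $n$. The process converges to a bigraded $\Phi$.

The composition $A_Y\to A_{Y,Q_2}\to A_{X,Q_1}\to A_X$ is now a bigraded quasi-isomorphism of diagrams which takes $[\omega_Y]$ to $[\omega_X]$. By (\ref{res}) it defines a contact transformation.
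\end{proof}

\section{Kn\"orrer periodicity for contact transformations}

In this section $\varphi$ is a contact transformation and $\dim X\equiv\dim Y\pmod 2$. We fix $Q_1,Q_2$ and a bigraded $\Phi$ as in Proposition \ref{gauge}. From now on a small $U$ is also required to make both $Q_i$ isomorphic to bundles $H(\O^r)$.

\subsection{Quantization of formal models}
Kontsevich \cite{Ko} constructed an $L_\infty$-morphism $(\U_n)$ from formal polyvector fields to polydifferential operators. We use the following properties of it.
\begin{itemize}
\item[a)] The part of $\U_n$ with $m$ arguments is a sum over graphs with $n$ vertices for the polyvector fields, $m$ vertices for the arguments, and $2n+m-2$ edges. A $k$-vector field emits $k$ edges, which differentiate $k$ distinct other vertices.
\item[b)] It is equivariant under linear changes of coordinates, and $\U_1$ is the Hochschild--Kostant--Rosenberg map. The resulting operators vanish when an argument is constant.
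\item[c)] For $n\ge2$, $\U_n$ vanishes if all inputs are vector fields, or if one of them is a linear vector field.
\item[d)] A constant bivector gives the Moyal product.
\end{itemize}

Apply $\U$ fibrewise to a formal model. The part of $\U_n(S,\dots,S)$ with $m$ arguments is a form of degree $2n+m-2$, so the sum $\sum\U_n(S,\dots,S)/n!$ is finite. Together with $d$ and the product it defines a curved $A_\infty$-structure on
$$
B=\Omega\,\widehat\otimes\,\widehat{\operatorname{Sym}}(E^\vee),
$$
graded by the total degree. By b) and c) it does not depend on the frame.

A {\sf $B$-module} over $U$ is a graded vector bundle $P$ on the part of $M$ over $U$, with an operator $\DD$ given in local frames by $d+D$. Here $D\in\End(P)\otimes B$ has total degree one and satisfies the Maurer--Cartan equation. These are the usual twisted complexes, and they form an $A_\infty$-category.

Suppose that $B$ has only a product, a derivation $\partial$ and a curvature. Then this category is a dg category, and $\DD$ is a $\partial$-connection on the right module $P\otimes B$. We normalize signs so that $\DD^2$ is right multiplication by the curvature and the leading term of the curvature is $S_0$. (The other sign is obtained by multiplying $k$-vector fields by $(-1)^{k-1}$, which preserves the Schouten bracket.)

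\begin{lemma}\label{weyl}
The quantization of $A_{X,Q}$ is a curved dg algebra $B_{X,Q}$. Its product is the Moyal product of $\rho$ in the fibre coordinates $v$ of $Q$, its derivation is $\partial=d+S_1+\Gamma$, and its curvature is $f+q$.
\end{lemma}

\begin{proof}
By c), $\Gamma$ contributes only through $\U_1$. Consider a graph with $n_0$ vertices $f+q$, $n_1$ vertices $S_1$ and any number of vertices $\rho$. Counting edges gives $2n_0+n_1+m=2$.

The edges leaving $\rho$ differentiate in $v$, so they must end at two distinct vertices among the $n_0$ functions and the $m$ arguments. Thus if $\rho$ occurs, then $m=2$ and $n_0=n_1=0$, and we get the Moyal product. The remaining graphs give $\U_1(f+q)$, $\U_1(S_1)$ and $\U_2(S_1,S_1)=0$.
\end{proof}

Take $Q=Q_1$, and let $\Sp$ be a spin structure over $U$. It extends uniquely from $N$ to $M$. It has a unique connection $\nabla$ compatible with $c$ and with the pairing, and the curvature $R^\Sp$ lies in the spin Lie algebra. The following cancellation is of the kind familiar from the noncommutative Weil algebra \cite{AM}.

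\begin{lemma}\label{dirac}
The square of the operator $\nabla+c(v)$ on $\Sp\otimes B_{X,Q}$ is right multiplication by $q$.
\end{lemma}

\begin{proof}
In an orthonormal frame $c(v)=\sum\gamma_iv_i$, where $\gamma_i\gamma_j+\gamma_j\gamma_i=\delta_{ij}$. Put $\rho_{ij}=[v_i,v_j]$, a central 2-form. Then
$$
c(v)^2=q+\tfrac12\sum\rho_{ij}\gamma_i\gamma_j,
$$
with $q$ acting on the left. In a curved dg algebra $\partial^2=[-,f+q]=[-,q]$, so $\partial^2v_i=\sum_j\rho_{ij}v_j$.

The element $c(v)$ is horizontal. Hence $[R^\Sp,\gamma_j]=-\sum_i\rho_{ij}\gamma_i$, which forces $R^\Sp=-\frac12\sum\rho_{ij}\gamma_i\gamma_j$. Therefore $(\nabla+c(v))^2=R^\Sp+[-,q]+c(v)^2$ is right multiplication by $q$.
\end{proof}

The ring $R(U)$ is central and horizontal in $B_{X,Q}$ over $U$. So we obtain a dg functor from $\MF^Q(U)$ to $B_{X,Q}$-modules,
$$
i(\E,\Sp)=\bigl(\E\otimes\Sp\otimes B_{X,Q},\ d_\E+\nabla+c(v)\bigr).
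$$

\subsection{Regular modules}
Not every $B_{X,Q}$-module comes from $X$, since an affine space has nontrivial algebraic flat connections. We now single out those which do.

Let $z$ be a geometric point of $\wt U$. Restrict a module to $N_z$ and to the origin of the formal disc. The connection on $Q$ is flat along $N_z$, so we obtain a $\ZZ/2$-graded complex of vector bundles on $N_z$ whose cohomology $P_z$ has a flat connection. Call the module {\sf regular} if this connection is trivial for every $z$.

Let $\C_X(U)$ be the dg category of regular $B_{X,Q_1}$-modules. Define $\C_Y(U)$ in the same way from $B_{Y,Q_2}$. The modules $i(\E,\Sp)$ are regular, because their restrictions are pulled back from $\wt U$.

\begin{proposition}\label{morita}
For small $U$ the functor $i:\MF^{Q_1}(U)\to\C_X(U)$ is a Morita equivalence. The same holds for $Y$ and $Q_2$.
\end{proposition}

\begin{proof}
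Use the coordinates (\ref{coord}). Setting $t$, $w$ and all forms of positive degree to zero defines a dg functor from $\C_X(U)$ to the graded matrix factorizations of $f+q$ over $R[[v]]$. Its composition with $i$ is Kn\"orrer's functor followed by completion. This is a Morita equivalence by \cite{Or1}, Th.~2.1 and \cite{Or3}, Th.~2.10. So it suffices to prove that the functor from $\C_X(U)$ is fully faithful on cohomology.

Let $C$ be the complex of morphisms between two regular modules, taken modulo forms of positive degree. It is finite projective over $R'[[v]]$. The partial derivatives of $f+q$ act on it null-homotopically. Hence so do the $v_i$ and a power of the ideal $\mathfrak a\subset R$ of $\wt U$. In particular $H=H(C)$ is a finitely generated $R'$-module.

Filter the whole complex of morphisms by the degree of forms. The first page of the spectral sequence is the de Rham complex of a flat $R$-linear connection on $H$. We claim that this connection is trivial, that is, $H=H_0\otimes_RR'$ with $H_0$ horizontal. If so, the complex of morphisms has cohomology $H_0$. The sequence $t,w$ is then regular on both $C$ and $H$, so $H_0$ maps isomorphically to $H(C/(t,w))$, as required.

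By the formal Poincar\'e lemma $H=(H/wH)[[w]]$, and so $H/wH=H(C/wC)$. Since the $v_i$ are null-homotopic, this module embeds in the cohomology of $\ove C=C/(w,v)$. A flat connection on a module over $(R/\mathfrak a^n)[t]$ is trivial as soon as the operators $\nabla_j=\nabla_{\partial/\partial t_j}$ are locally nilpotent. So it is enough to prove that each $\nabla_j$ is locally nilpotent on $H(\ove C\otimes_RT)$ for every finitely generated $R$-module $T$.

The complex $\ove C$ is flat over $R$. By long exact sequences and noetherian induction we may assume that $T=R/\mathfrak p$ with $\mathfrak p$ prime, and that the assertion holds for proper quotients of $T$.

The $T$-torsion of $H(\ove C\otimes T)$ is finitely generated over $R\langle t\rangle$, so it is killed by a single nonzero $e\in T$. It is therefore a quotient of $H(\ove C\otimes T/eT)$, and $\nabla_j$ is locally nilpotent on it. The quotient by the torsion embeds in the cohomology over a geometric point $z$ above $\mathfrak p$. This cohomology is zero if $\mathfrak p\not\supset\mathfrak a$. Otherwise it is $\Hom(P_z,P'_z)$, whose connection is trivial by regularity. The claim follows.
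\end{proof}

\begin{proposition}\label{iso}
There is a strictly unital $A_\infty$-isomorphism $\C_Y(U)\to\C_X(U)$, compatible with restrictions.
\end{proposition}

\begin{proof}
Let $S'$ and $S$ be the elements defining $A_{Y,Q_2}$ and $A_{X,Q_1}$, and put $E=V\oplus Q_1$. The derivation $\log\Phi$ preserves $\omega$. Hence $\Phi=\exp\{G,-\}$ for some $G\in\F^3$ of degree $-1$ and weight one. We write $G=\sum G_k$, where $G_k$ is a $(k-1)$-form with values in $k$-vector fields.

Let $S^\tau$ be the gauge transform of $S'$ by $\exp(\tau G)$. The elements $S^1$ and $S$ define the same differential, so they differ by a function on $M$. This function is closed, by the Maurer--Cartan equations, and has weight one. Hence it is zero.

{\sc The isomorphism.} The morphism $\U$ takes the path $S^\tau$ to a path of curved $A_\infty$-structures, whose velocity is the infinitesimal gauge transformation by
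$$
\G^\tau=\sum_{n\ge1}\frac1{(n-1)!}\,\U_n(G,S^\tau,\dots,S^\tau).
$$
By b) and c) this cochain does not depend on the frame. The part of its $n$-th term with $m$ arguments is a form of degree $2n+m-3$. In form degree zero there is only the vector field $G_1$, which raises the order. So the flow of $\G^\tau$ can be integrated up to $\tau=1$, by induction on the degree of forms.

We obtain a continuous, $\Omega$-multilinear, strictly unital $A_\infty$-isomorphism $(F_m)_{m\ge0}$ from $B_{Y,Q_2}$ to $B_{X,Q_1}$. The map $F_m$ raises the degree of forms by at least $m-1$, so only finitely many $F_m$ are nonzero. The rule
$$
D\longmapsto\sum_mF_m(D,\dots,D),
$$
with the usual insertions on morphisms, is an $A_\infty$-isomorphism between the categories of all modules. It is independent of the frame of $P$ by multilinearity and unitality. It remains to show that it preserves regularity. The same argument will apply to its inverse.

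{\sc The change of connection.} Modulo forms of degree $\ge2$ we have $\G^\tau=G_1+\U_1(G_2)$, since $\U_2(G_1,S_1^\tau)=0$ by c) and $\U_2(G_2,S_0^\tau)=0$ by a). Write $D=D_0+D_1+\cdots$ by the degree of forms. Up to constant factors, the flow on modules is
$$
\partial_\tau D_0=G_1(D_0),\qquad
\partial_\tau D_1=G_1(D_1)+\sum G_2^{ij}\,\partial_iD_0\,\partial_jD_0 .
$$

Restrict to $N_z$. There $G_1$ vanishes to second order at the origin, because $G\in\F^3$. So $D_0(0)$ and $\lambda_i=\partial_iD_0(0)$ do not change. Thus the bundle $P_z$ is the same at both ends of the flow, and its two connections are related by
\begin{equation}\label{conn}
\nabla=\nabla'+\sum\gamma^{ij}\lambda_i\lambda_j
\end{equation}
for some 1-forms $\gamma^{ij}=-\gamma^{ji}$. Assume that $\nabla'$ is trivial. We must show that $\nabla$ is trivial.

Differentiating $D_0^2=S_0$ at the origin shows that the $\lambda_i$ make $P_z$ a module over the Clifford algebra of $E|_{N_z}$ with its Hessian form. The two formal models give two connections on $E|_{N_z}$, both trivial and metric. Differentiating the Maurer--Cartan equation in form degree one shows that Clifford multiplication is horizontal at each end.

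Let $E_0$ be the radical of the Hessian. It acts nilpotently on $P_z$, and the filtration $E_0^jP_z$ is preserved by both $\nabla$ and $\nabla'$. On an affine space, trivial connections are closed under subquotients and extensions. So we may replace $P_z$ by a nonzero graded piece, and $E$ by the nondegenerate bundle $\ove E=E/E_0$.

The two trivial connections on $\ove E$ are conjugate by a map $N_z\to SO(\ove E)$. Since $N_z$ is simply connected, it lifts to a map $k:N_z\to\operatorname{Spin}(\ove E)$. The connections $k\nabla'k^{-1}$ and $\nabla$ are compatible with the same connection on $\ove E$, so their difference commutes with Clifford multiplication. By (\ref{conn}) this difference takes values in the spin Lie algebra. Hence it vanishes, and $\nabla$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $1)\Rightarrow2)$]
For small $U$, Propositions \ref{morita} and \ref{iso} give Morita equivalences
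$$
\MF_Y^{Q_2}(U)\longrightarrow\C_Y(U)\longrightarrow\C_X(U)\longleftarrow\MF_X^{Q_1}(U),
$$
compatible with restrictions. The homotopy theories of dg categories and of $A_\infty$-categories agree \cite{Pa}, and small $U$ form a basis of the \'etale topology. Thus $\D_Y^{Q_2}\simeq\D_X^{Q_\varphi}$. The bundle $Q_2=H(V\oplus V^\vee)$ has a global spin structure, so $\D_Y^{Q_2}\simeq\D_Y$. If $Q_\varphi$ also has one, we take global sections and obtain $\dsbar{X_0}\simeq\dsbar{Y_0}$.
\end{proof}

\section{Reconstruction of the contact structure}

\subsection{The centre of the category of singularities}
The {\sf centre} of a sheaf of dg categories is the sheaf of derived endomorphisms of its identity functor. It is computed by Hochschild cochains, which form a brace algebra. Up to quasi-isomorphism this brace algebra is invariant under Morita equivalences (see \cite{Ke}, and \cite{Lo} for presheaves).

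A solution of Deligne's conjecture makes every brace algebra a homotopy Gerstenhaber algebra. We need two facts about this structure.
\begin{itemize}
\item[e)] For Tamarkin's solution, the sheaf of polydifferential operators on a smooth variety is connected with the Gerstenhaber algebra of polyvector fields by a natural chain of quasi-isomorphisms \cite{DTT}. By naturality the chain respects an action of $\Gm$.
\item[f)] Every solution is homotopic to one which commutes with twisting by Maurer--Cartan elements \cite{DW}.
\end{itemize}
We fix a solution as in f), homotopic to Tamarkin's. For the 2-periodic analogue of the next statement compare \cite{Pr}.

\begin{proposition}\label{centre}
As a sheaf of homotopy Gerstenhaber algebras, the centre of $\D_X^Q$ is equivalent to $K_X$ with the total degree and the Schouten bracket.
\end{proposition}

\begin{proof}
Let $T$ be the brace algebra of polydifferential operators on $\wt X$. Let $T^f$ be the same algebra, graded by the number of arguments plus twice the weight, with $[f,-]$ added to the differential.

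Up to Morita equivalence we may consider only factorizations whose underlying bundle is given a flat connection, since free ones suffice. A polydifferential operator $\gamma$ can be applied to a chain of maps between such bundles. The cochains
$$
(a_1,\dots,a_m)\longmapsto\sum\pm\gamma(d_\E,\dots,d_\E,a_1,d_\E,\dots,d_\E,a_m,d_\E,\dots,d_\E)
$$
define a map of brace algebras from $T^f$ to the Hochschild complex. This map commutes with \'etale restriction and with tensoring by the flat line bundles $\ell(\Sp,\Sp')$. So it gives a map from $T^f$ to the centre of $\D_X^Q$.

We check locally that it is a quasi-isomorphism. We may then ignore $Q$, and take $X$ affine and $L$ trivial. By the Hochschild--Kostant--Rosenberg theorem, $T^f$ computes the Hochschild cohomology of the second kind of the curved algebra $(\O(\wt X),f)$. By \cite{PP}, \S\S2.6, 3.5, this equals the Hochschild cohomology of the category of factorizations, provided that the diagonal lies in the thick subcategory generated by external tensor products.

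This condition holds. The factorizations of $f\otimes1-1\otimes f$ are generated by coherent sheaves on the critical set $\wt Z\times\wt Z$ (see \cite{Or3}). These sheaves are generated by external products, as one sees by stratifying $Z$ by smooth affine varieties. The same comparison applies with coefficients in any \'etale $\O(X)$-algebra, so it identifies the sheaves.

It remains to compare $T^f$ with $K_X$. Replace the terms of the chain e) for $\wt X$ by their Thom--Sullivan \v Cech resolutions. Adjoin a formal variable $u$ of degree $2$ and weight $-1$. The global Maurer--Cartan element $uf$ of $T[[u]]$ can be transported along the chain, up to gauge equivalence. At the other end the complex lies in nonnegative degrees, so the transported element is $u$ times a cocycle of degree zero. This cocycle is $f$.

Twisting preserves $u$-adically filtered quasi-isomorphisms, and gauge equivalent elements give equivalent twists. By f) we obtain an equivalence between $T[[u]]$ and the polyvector fields with $u$ adjoined, both twisted by $uf$. At these two ends power series in $u$ are polynomials, for reasons of degree. Now invert $u$ and take the part of weight zero. The two ends become $T^f$ and $K_X$.
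\end{proof}

The passage from brackets to forms in the following proof is the comparison of shifted Poisson and symplectic structures \cite{CPTVV,Pri}. We include the argument because our algebras are unbounded.

\begin{proof}[Proof of Theorem \ref{main}, $2)\Rightarrow1)$]
By Proposition \ref{centre}, $K_X$ and $K_Y$, graded by the total degree, are equivalent sheaves of homotopy Gerstenhaber algebras. Passing to cohomology modulo nilpotents, we see that the given homeomorphism underlies an equivariant isomorphism $\wt Z\cong\wt Z'$. Choose a common affine cover. In characteristic zero the equivalence can be rectified to quasi-isomorphisms
$$
K_Y\longleftarrow\P\longrightarrow K_X
$$
of diagrams of dg Gerstenhaber algebras, with $\P$ semi-free. A free Gerstenhaber algebra is the symmetric algebra of a shifted free Lie algebra. So $\P$ is also semi-free as a diagram of commutative algebras.

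For a map of such diagrams $\P\to K$, let $\Pol(\P,K)$ be the product over $k\ge2$ of the complexes of $k$-fold multiderivations of $\P$ with values in $K$, with the Poisson cohomology differential. Over an index set $I$ we take multiderivations of the part of the diagram above $I$. There is a chain map
$$
\DR(\P)\to\Pol(\P,\P),\qquad a_0\,\dd a_1\cdots\dd a_k\mapsto a_0\{a_1,-\}\cdots\{a_k,-\}.
$$
For $K=K_X$ or $K_Y$ the analogous map $\DR(K)\to\Pol(K,K)$ is an isomorphism. It takes $\omega$ to the bracket, up to a universal nonzero constant. We get a commutative diagram
$$
\begin{array}{ccccc}
\DR(\P)&\longrightarrow&\Pol(\P,\P)&\longrightarrow&\Pol(\P,K)\\
\downarrow&&&&\|\\
\DR(K)&\stackrel{\sim}{\longrightarrow}&\Pol(K,K)&\longrightarrow&\Pol(\P,K).
\end{array}
$$

The vertical arrow and the two arrows to $\Pol(\P,K)$ are quasi-isomorphisms for each $k$, since $\P$ is a semi-free resolution of $K$. Hence all arrows are quasi-isomorphisms. The bracket of $\P$ is a global cocycle in $\Pol(\P,\P)$, and it has the same image in $\Pol(\P,K)$ as the bracket of $K$. It therefore determines a class in $\HH(\DR(\P))$ which maps to both $[\omega_X]$ and $[\omega_Y]$.

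Choose a bigraded semi-free resolution $\R\to K_Y$ in degrees $\le0$. It lifts to $\P$ up to homotopy, by a map preserving the total degree. This gives a weak contact transformation, and Proposition \ref{weak} completes the proof.
\end{proof}

\subsection{Some consequences}
First consider the situation of \cite{Or1}, Th.~2.1: $L$ is trivial, $Y=X\times\AA^2$ and $W'=W+xy$. After multiplying $y$ by the fibre coordinate of the cone we have $g=f+xy$. So $K_Y$ is the tensor product of $K_X$ with a Koszul resolution of $\CC$, and we get a contact transformation. Here $a$ and $b$ are the inclusions and $\beta=0$. Hence $Q_\varphi=H(\O\oplus V\oplus V^\vee)$, which has a spin structure.

The theorem is not confined to hypersurfaces.

\begin{corollary}\label{ci}
Let $X_0$ and $Y_0$ be zero schemes of regular sections of vector bundles, of arbitrary positive ranks, on smooth quasi-projective varieties. Assume that $\dim X_0\equiv\dim Y_0\pmod2$. Let $\varphi$ be a contact transformation between the complements of the zero sections in $T^*[-1]X_0$ and $T^*[-1]Y_0$. If $Q_\varphi$ has a spin structure, then $\dsbar{X_0}\simeq\dsbar{Y_0}$.
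\end{corollary}

\begin{proof}
A regular section of a bundle $E$ with zero scheme $X_0$ defines a section of $\O(1)$ on the variety $X$ of lines in $E^\vee$. By \cite{Or2}, its zero divisor has the same category of singularities as $X_0$. The cone $\wt X$ is $E^\vee$ without its zero section, and $\bC_X$ is $T^*[-1]X_0$ without its zero section. Moreover $\dim X\equiv\dim X_0-1\pmod2$. We form $Q_\varphi$ with these models and apply Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{ample}
Let $(X,L,W)$ and $(Y,L',W')$ be models such that $L|_Z$ and $L'|_{Z'}$ are ample; for example, $Z$ and $Z'$ may be affine. If the dg categories $\D_X(Z)$ and $\D_Y(Z')$ are quasi-equivalent, then there is a contact transformation $\bC_X\to\bC_Y$.
\end{corollary}

\begin{proof}
We recover the space $Z$ and the sheaf $\D_X$ from $\D_X(Z)$. For open $U\subset Z$, the category $\D_X(U)$ is the idempotent completion of the quotient of $\D_X(Z)$ by the objects supported outside $U$. Endomorphisms of the identity pass to these quotients. So, by Proposition \ref{centre}, the Hochschild cohomology of $\D_X(Z)$ is $\HH(K_X)$.

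A class $e$ of degree $2j$ gives a section of $L^j|_Z$. Let $Z_e$ be the set where this section does not vanish. Locally $e$ is a section of $L^j$ plus a nilpotent element. Hence $e$ acts nilpotently on an object exactly when the object is supported outside $Z_e$. Every closed point of $Z$ is the support of an object. So the category detects all inclusions $Z_e\subset\bigcup Z_{e_i}$, as well as the corresponding quotients.

It remains to see that the sets $Z_e$ form a basis. By ampleness there is a basis of affine open sets which are the nonvanishing loci of sections $s$ of powers of $L|_Z$. The higher cohomology of $\bigoplus_j\J\otimes L^j$, for any coherent sheaf $\J$ on $Z$, is $s$-power torsion. Up to quasi-isomorphism $K_X$ is obtained from $\O_{\wt Z}$ by finitely many square zero extensions by shifts of such sheaves. At each step the obstruction to lifting is a derivation with values in higher cohomology. Hence some power of $s$ lifts to $\HH(K_X)$.

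The given quasi-equivalence therefore induces an equivalence of sheaves, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}\label{sharp}
Two features of Theorem \ref{main} are forced. The first is the idempotent completion. The curves $xy=0$ and $y^2=x^2+x^3$ have isomorphic formal neighbourhoods of their nodes, and so isomorphic contact structures. But the category ${\mathbf D}_{Sg}$ is idempotent complete only for the first curve (see \cite{Or3}).

The second is the use of sheaves when no ampleness is assumed. Let $Z$ be an abelian variety which is not isomorphic to its dual $Z'$. The Fourier--Mukai transform identifies the dg categories of singularities of $Z\times\{xy=0\}$ and $Z'\times\{xy=0\}$, although their singular loci are not isomorphic.
\end{remark}

\end{document}
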